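\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Nor}{\mathrm{N}}
\newenvironment{pf}{\noindent{\sc Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\LARGE\sc The sample size needed to test for normality in high and infinite dimension\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.}
We determine how many observations are needed to test for $d$-variate normality, with unknown mean and covariance matrix, against all laws whose affine invariant bounded Lipschitz distance from the normal family is at least $\varepsilon$. For all $d\ge 6$ and $\varepsilon\le d^{-2/d}$, the answer is $\varepsilon^{-d/2}(d(1-\varepsilon))^{1/4}$, up to factors that depend only on the two error probabilities. The alternatives are subject to no moment or smoothness condition. The bound is attained by an affine invariant test without tuning parameter, built on Poisson's equation on the sphere. The test statistic also yields a finite-sample upper confidence bound for the distance from normality. For observations in a Hilbert space with polynomially decaying covariance eigenvalues, we find the asymptotic minimax Wasserstein separation radius, including its constant.

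\smallskip\noindent{\it Keywords.} Test for multivariate normality; minimax separation; affine invariance; high dimension; optimal transport; quantization; functional data

\noindent AMS classification: 62H15, 62G10, 62C20.}

\section{Introduction}\label{secintro}

Many tests for multivariate normality can be applied in any dimension and are consistent against general alternatives. An example is the test of Henze and Visagie \cite{HV}, and the surveys \cite{Hen,EH} describe many others. Consistency, however, refers to a fixed dimension and a fixed alternative. It does not tell us which departures from normality are detected by $n$ observations in dimension $d$, or what may be concluded if the test does not reject. Since no test is best against every alternative \cite{Jan}, we study these questions in the minimax sense.

Let $X,X_1,\ldots,X_n$ be independent and identically distributed (i.i.d.) random vectors with an arbitrary law $P$ on $\RR^d$, and let ${\cal N}_d$ be the set of non-degenerate normal laws. The hypothesis is
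\[
H_0:\ P\in{\cal N}_d .
\]
With $Z\sim\Nor_d(0,\Id_d)$, we measure non-normality by
\begin{equation}\label{defD}
D(P)=\inf\ \BE\min\Big\{\frac{\|\Gamma X+b-Z\|}{\sqrt d},\,2\Big\}.
\end{equation}
The infimum extends over all $(d\times d)$-matrices $\Gamma$, all $b\in\RR^d$ and all couplings of $X$ and $Z$. Thus $D(P)$ is the bounded Lipschitz (truncated Wasserstein) distance from $P$ to ${\cal N}_d$, each normal law being compared with $P$ in its own Mahalanobis metric. The functional $D$ is affine invariant and takes values in $[0,1)$. By the convergence of types theorem \cite{Bil}, it vanishes exactly on ${\cal N}_d$.

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. We say that a test {\em separates at distance $\varepsilon$} if it has level $\alpha$ on ${\cal N}_d$ and power at least $1-\beta$ against each $P$ with $D(P)\ge\varepsilon$. Let $\varepsilon^*(n,d)$ be the infimum of all $\varepsilon$ for which such a test exists, and let $n^*(d,\varepsilon)$ be the least $n$ for which one exists. Put
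\[
L=\min(d,\log n),\qquad r=r_{n,d}=\big(\sqrt L/n^2\big)^{1/d}.
\]
Our main result states that, for $d\ge6$,
\begin{align}
c^{1/d}\,r_{n,d}\ \le\ \varepsilon^*(n,d)\ &\le\ C^{1/d}\,r_{n,d} &&\text{if } n\ge4d,\label{main1}\\
c\ \le\ \frac{n^*(d,\varepsilon)}{\varepsilon^{-d/2}\,(d(1-\varepsilon))^{1/4}}\ &\le\ C &&\text{if } 0<\varepsilon\le d^{-2/d},\label{main2}
\end{align}
with positive constants that depend only on $\alpha$ and $\beta$. These bounds cover all sample sizes, from linear to superexponential in $d$.

For a fixed dimension and a fully specified null distribution, the exponent $d/2$ is known from Do Ba et al.\ \cite{DNNR}, Deng, Li and Wu \cite{DLW}, and Lee, Kim and Park \cite{LKP}, who removed logarithmic gaps. These papers use nested partitions of the sample space, which lose a constant factor in the distance and hence a factor exponential in $d$ in the sample size. For instance, the upper and lower bounds of \cite{DNNR} differ by at least $2^{d/2}$. If $d$ is large compared with $\log n$, such a loss exceeds the sample size itself. Wasserstein tests for parametric families are studied in \cite{HMS}, and tests for normality in growing dimension in \cite{CX,BL}. We know of no earlier minimax result for $H_0$ against unrestricted alternatives that is uniform in $d$.

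To prove (\ref{main2}), one has to control a transport distance with relative error $O(1/d)$. We do so by smoothing the direction of each observation over a spherical cap, and by moving the smoothed law to the uniform law with the help of Poisson's equation. Smoothing followed by Poisson's equation is the method of Ambrosio, Stra and Trevisan \cite{AST} for planar matching. For matching uniform samples in high dimension, Talagrand \cite{Tal} obtained the relative error $O(d^{-1}\log d)$ as $n\to\infty$.

The test statistic is constructed as follows. Let $d\ge6$, $n\ge4d$ and $N=\lfloor n/2\rfloor$. Write $\overline X$ and $S$ for the mean and the covariance matrix (with divisor $N$) of $X_1,\ldots,X_N$. We standardize the next $N$ observations by
\[
Y_i=\sqrt{\frac{N-d}{N+1}}\ S^{-1/2}(X_{N+i}-\overline X),\qquad R_i=\|Y_i\|,\qquad U_i=\frac{Y_i}{R_i},
\]
and we put
\[
m=d-1,\quad \delta=n^{-2/d},\quad J=\lfloor1/\delta\rfloor,\quad M=\frac{n^2}{J},\quad \tau=\frac1{d^2(M^{2/m}-1)}.
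\]
These quantities satisfy
\begin{equation}\label{basic}
\frac1{2\delta}<J\le\frac1\delta,\qquad \delta^{-m}\le M\le2\delta^{-m},\qquad \delta\le r .
\end{equation}

The radii are grouped into $J$ shells. With $\Lambda(x)=1/(1+\e^{\sqrt d-x})$, let
\[
I_j=\{x\in\RR:\ j-1\le J\Lambda(x)<j\},\qquad p_j=\PP(\|Z\|\in I_j),\qquad j=1,\ldots,J.
\]
Let $c_j$ be the point of the closure of $I_j$ that is nearest to $\sqrt d$. For $x\in I_j$ we write $j(x)=j$ and $c(x)=c_j$.

Let $\sigma$ be the uniform law on the unit sphere $\mathbb S^m\subset\RR^d$, and let $\Delta$ and $\nabla$ be the Laplacian and the gradient on $\mathbb S^m$. Put $k_u(v)=M\,\one\{u^\top v\ge s\}$, where $s\in(0,1)$ is chosen so that $\int k_u\dd\sigma=1$. Let $\psi_u$ be the mean zero solution of
\[
-\Delta\psi_u=k_u-1,
\]
and define $h(u,u')=\int\nabla\psi_u^\top\nabla\psi_{u'}\dd\sigma$. For a law $\nu$ on $\mathbb S^m$, put $f_\nu=\int k_u\,\nu(\mathrm du)$, $\psi_\nu=\int\psi_u\,\nu(\mathrm du)$ and
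\[
\theta(\nu)=\iint h\dd\nu\dd\nu=\int\|\nabla\psi_\nu\|^2\dd\sigma .
\]
The bounded kernel $h$ depends only on $u^\top u'$. It is a Sobolev kernel in the sense of Gin\'e \cite{Gin}.

Finally, let $\omega(x)=\min(J^2x^2,Jd)$, and let $\widehat q_j$ be the proportion of the $R_i$ that fall into $I_j$. The test rejects $H_0$ for large values of $T_n=\max(A_n,B_n)$, where
\begin{align*}
A_n&=\frac{J}{N(N-1)}\sum_{i\ne l}\one\{j(R_i)=j(R_l)\}\Big(1+\frac{h(U_i,U_l)}{\tau}\Big),\\
B_n&=\frac1N\sum_{i=1}^N\omega\big(R_i-c(R_i)\big)+Jd\sum_{j=1}^J|\widehat q_j-p_j| .
\end{align*}
We set $T_n=\infty$ if $S$ is singular or some $Y_i$ vanishes. A nonsingular affine map of the data acts on the $Y_i$ as a common orthogonal map, so $T_n$ is affine invariant. In the proofs we assign a fixed direction to the zero vector instead. This can only decrease $T_n$, and it has no effect under $H_0$.

Section \ref{secnull} bounds the null distribution of $T_n$ uniformly in $n$ and $d$. Section \ref{seccons} proves the upper bound in (\ref{main1}), and Section \ref{secopt} proves the lower bound and (\ref{main2}). Section \ref{sechilbert} treats observations in a Hilbert space. Conclusions are drawn in Section \ref{secconcl}, and auxiliary results are proved in Section \ref{secapp}. The letters $c$ and $C$ denote positive constants that may change from line to line. They are absolute unless a dependence is indicated, and they never depend on $n$, $d$ or $P$.

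\section{The null distribution of $T_n$}\label{secnull}

Let $Y=RU$ be the polar decomposition of a random vector with law $Q$. Put $q_j=\PP(R\in I_j)$, and let $\nu_j$ be the law of $U$ given $R\in I_j$, with $\nu_j=\sigma$ if $q_j=0$. The population counterparts of $A_n$ and $B_n$ are
\begin{align*}
A(Q)&=J\sum_{j=1}^Jq_j^2\Big(1+\frac{\theta(\nu_j)}\tau\Big),\\
B(Q)&=\BE\,\omega(R-c(R))+Jd\sum_{j=1}^J|q_j-p_j| .
\end{align*}
Note that $A(Q)\ge1$. Since $d\ge6$, we also have
\begin{equation}\label{large}
n\ge J^{d/2}\ge J^3\,2^{d/2-3}\ge c\,J^3d^4\qquad\text{if } J\ge2 .
\end{equation}
By invariance, the null distribution of $T_n$ is free of parameters. Its $(1-\alpha)$-quantile $t_{n,d,\alpha}$ is therefore a valid finite-sample critical value.

\begin{thm}\label{thmnull}
For each $\alpha\in(0,1)$ there is a constant $C_\alpha$ such that $t_{n,d,\alpha}\le C_\alpha$ for all $d\ge6$ and $n\ge4d$.
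\end{thm}

\begin{pf}
We may assume $P=\Nor_d(0,\Id_d)$. We may also assume that $n$ is large, because each $n$ admits only finitely many $d$. Given $X_1,\ldots,X_N$, the $Y_i$ are i.i.d.\ with a random normal law $Q$. By Proposition \ref{propU}, it suffices to show that $A(Q)$ and $B(Q)$ are bounded in probability, uniformly in $n$ and $d$. The first positive eigenvalue of $-\Delta$ is $m$, so
\begin{equation}\label{gap}
\theta(\nu)\le\frac1m\int(f_\nu-1)^2\dd\sigma .
\end{equation}

{\em The case $J\ge2$.} Here $d\le2\log_2n$. Write $Q=\Nor_d(b,\Id_d+E)$, and let $\|\cdot\|_F$ be the Frobenius norm. From $\BE\|S-\Id_d\|_F^2\le Cd^2/n$ and $\BE\|\overline X\|^2=d/N$ we get $\|E\|_F^2+\|b\|^2=O_\PP(d^2/n)$. Let $w$ be the density of $Q$ with respect to $\Nor_d(0,\Id_d)$. If $\|E\|_F<1$, a Gaussian integration gives
\begin{equation}\label{chi}
\begin{split}
\chi^2&:=\int(w-1)^2\dd\Nor_d(0,\Id_d)\\
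&=\frac{\exp(b^\top(\Id_d-E)^{-1}b)}{\det(\Id_d-E^2)^{1/2}}-1=O_\PP(d^2/n).
\end{split}
\end{equation}
For $p_j>0$, let $w_j(u)$ be the mean of $w(Z)$ given $\|Z\|\in I_j$ and $Z/\|Z\|=u$. Put $e_j=\int(w_j-1)^2\dd\sigma$. Then $\sum_jp_je_j\le\chi^2$, and $q_j\nu_j$ has the $\sigma$-density $p_jw_j$. Averaging over caps is a contraction of $\mathrm L^2(\sigma)$, so (\ref{gap}) yields $q_j^2\theta(\nu_j)\le p_j^2e_j/m$. Moreover, $q_j^2\le2p_j^2(1+e_j)$, and $1/\tau\le Cd^2J^2$ by (\ref{basic}). With Proposition \ref{propshell} we obtain
\[
A(Q)\le C(1+dJ^2\chi^2),\qquad B(Q)\le C+2Jd\sqrt{\chi^2}.
\]
Both bounds are $O_\PP(1)$, by (\ref{large}) and (\ref{chi}).

{\em The case $J=1$.} Now $c_1=\sqrt d$ and $M=n^2$. By (\ref{basic}) we have $M^{2/m}\le C$, and hence $1/\tau\le Cd\log M$. By Hotelling's theorem, $R_1^2/d$ has the distribution $F_{d,N-d}$. Since $N-d\ge d\ge6$, its first two moments give
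\[
\BE B(Q)\le\BE(R_1-\sqrt d)^2\le d^{-1}\BE(R_1^2-d)^2\le C .
\]
Put $g_0(u,u')=\int k_uk_{u'}\dd\sigma$, which is a function of $u^\top u'$. Then (\ref{gap}) gives $m\,\BE\theta(\nu_1)\le\BE g_0(U_1,U_2)-1$. By Proposition \ref{propwishart}, we may replace $U_1,U_2$ with the directions of two vectors $Z_1,Z_2$ which, given a random number $\kappa$, are jointly normal, each standard, with cross-covariance $\kappa\Id_d$.

For fixed $\kappa$, Nelson's hypercontractive inequality \cite{Nel} states that $\BE[f(Z_1)g(Z_2)]\le\|f\|_{1+|\kappa|}\|g\|_{1+|\kappa|}$, with norms taken under $\Nor_d(0,\Id_d)$. Apply it with $f=g$ equal to the indicator of the cone over a cap of measure $1/M$. This yields
\[
\BE g_0(U_1,U_2)\le\BE M^{2-2/(1+|\kappa|)}\le\BE M^{2|\kappa|}\le1+C\,\frac{\log M}{\sqrt N}.
\]
The last step uses the tail bound for $\kappa$ in Proposition \ref{propwishart} and $\log M\le C\sqrt N$. Consequently, $\BE A(Q)\le1+C(\log M)^2/\sqrt N\le C$.
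\end{pf}

\section{Uniform consistency}\label{seccons}

We now show that a moderate value of $T_n$ certifies closeness to normality, whatever the underlying law.

\begin{thm}\label{thmcons}
For each $\beta\in(0,1)$ there is a constant $C_\beta$ such that, for all $d\ge6$, all $n\ge4d$ and every law $P$ on $\RR^d$,
\[
\PP\Big(D(P)\le r_{n,d}\Big(1+\frac{C_\beta(1+T_n)}d\Big)\Big)\ge1-\beta .
\]
\end{thm}

Together with Theorem \ref{thmnull} and the inequality $1+x/d\le\e^{x/d}$, this gives the upper bound in (\ref{main1}).

\begin{cor}\label{corupper}
For $d\ge6$ and $n\ge4d$, the test that rejects $H_0$ if $T_n>t_{n,d,\alpha}$ separates at distance $C_{\alpha,\beta}^{1/d}\,r_{n,d}$.
\end{cor}

\noindent{\sc Proof} of Theorem \ref{thmcons}.
The main step is to show that every law $Q$ on $\RR^d$ satisfies
\begin{equation}\label{transport}
D(Q)\le r\Big(1+\frac Cd\big(1+\sqrt{A(Q)}+B(Q)\big)\Big).
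\end{equation}
Suppose that (\ref{transport}) holds, and condition on $X_1,\ldots,X_N$. If $S$ is singular, there is nothing to prove. Otherwise, the $Y_i$ are i.i.d.\ with a law $Q$ for which $D(Q)=D(P)$. By Proposition \ref{propU} and the inequalities of Chebyshev and Markov, with conditional probability at least $1-\beta$ we have
\[
A(Q)\le\max(2A_n,C_\beta),\qquad B(Q)\le\max(2B_n,C_\beta),
\]
and the theorem follows.

To prove (\ref{transport}), we couple $Y=RU\sim Q$ with a standard normal vector. Put $\iota=j(R)$. Given $Y$, let $V$ have the $\sigma$-density $k_U$. Given $\iota=j$, the density of $V$ is then $f_{\nu_j}$. If $g$ is $1$-Lipschitz on $\mathbb S^m$, then
\[
\int g\,(f_\nu-1)\dd\sigma=\int\nabla g^\top\nabla\psi_\nu\dd\sigma\le\sqrt{\theta(\nu)} .
\]
By Kantorovich duality, there is thus a random vector $V'$ that has law $\sigma$ given $\iota$ and satisfies
\begin{equation}\label{VV}
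\BE\big[\|V-V'\|\ \big|\ \iota=j\big]\le\sqrt{\theta(\nu_j)} .
\end{equation}
Next, choose $R'$ with the law of $\|Z\|$ such that $\PP(j(R')\ne\iota)=\frac12\sum_j|q_j-p_j|$, and such that $R'$ is conditionally independent of $(Y,V,V')$ given $\iota$. Then $V'$ is independent of $R'$, so $R'V'$ is standard normal.

Let $\rho=\int u^\top v\,k_u(v)\,\sigma(\mathrm dv)$, which does not depend on $u$. In (\ref{defD}) we take $\Gamma=\rho\Id_d$, $b=0$ and $Z=R'V'$. Consider the event
\[
G=\big\{j(R')=\iota,\ |R-c_\iota|\le\sqrt{d/J},\ |R'-c_\iota|\le\sqrt{d/J}\,\big\}.
\]
The definitions of $\omega$ and $B(Q)$, together with Proposition \ref{propshell}, give
\begin{equation}\label{good}
\PP(G^c)\le\frac{C(1+B(Q))}{Jd},\qquad \BE\big[(R-R')^2\one_G\big]\le\frac{C(1+B(Q))}{J^2}.
\end{equation}
Hence $G^c$ contributes at most $C\delta(1+B(Q))/d$ to the expectation in (\ref{defD}).

For unit vectors $v,v'$ there is a rotation $O$ with $Ov'=v$ and operator norm $\|O-\Id_d\|=\|v-v'\|$. Applying such a rotation to $\rho Y-R'V'$, we get
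\begin{equation}\label{split}
\|\rho Y-R'V'\|\le\|\rho Y-R'V\|+\rho R\,\|V-V'\| .
\end{equation}

For the first term on the right-hand side, the relation $\BE[U^\top V\mid Y,R']=\rho$ yields
\[
\BE\big[\|\rho Y-R'V\|^2\ \big|\ Y,R'\big]=(1-\rho^2)R'^2+\rho^2(R-R')^2 .
\]
Proposition \ref{propcap} gives $\sqrt{1-\rho^2}\le\overline r:=r(1+C/d)$. Using $\BE R'^2=d$, (\ref{good}), (\ref{basic}) and $\overline r\ge\delta$, we obtain
\begin{align*}
\frac{\BE[\|\rho Y-R'V\|\one_G]}{\sqrt d}&\le\Big(\overline r^{\,2}+\frac{C\delta^2(1+B(Q))}d\Big)^{1/2}\\
&\le\overline r+\frac{C\delta(1+B(Q))}d .
\end{align*}

For the second term in (\ref{split}), note that $R\le|c_\iota|+\sqrt d$ on $G$. By Proposition \ref{propshell}, $\sum_j(|c_j|+\sqrt d)^2\le CJd$. Hence (\ref{VV}) and the Cauchy--Schwarz inequality give
\begin{align*}
\frac{\BE[\rho R\|V-V'\|\one_G]}{\sqrt d}&\le\frac\rho{\sqrt d}\sum_{j=1}^J(|c_j|+\sqrt d)\,q_j\sqrt{\theta(\nu_j)}\\
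&\le C\rho\sqrt{\tau A(Q)}\ \le\ \frac{C\delta}d\sqrt{A(Q)},
\end{align*}
where the last step uses Proposition \ref{propcap} again. Since $\delta\le r$, the three contributions add up to (\ref{transport}).
\hfill$\blacksquare$

\begin{rem}\rm
For fixed $d\ge6$ we have $r_{n,d}\to0$, so the test is consistent against every law outside ${\cal N}_d$. Theorem \ref{thmcons} also validates a neighborhood of the model, a goal pursued in \cite{BEH,EH} by means of limit theorems under a fixed alternative. The bound given here holds for each $n\ge4d$, uniformly over all laws.
\end{rem}

\section{Optimality}\label{secopt}

The following lower bound applies to all tests, whether invariant or not. It combines the birthday argument of discrete distribution testing (see, e.g., \cite{GR}) with a quantization bound.

\begin{thm}\label{thmlower}
Let $d\ge6$ and $n\ge3$. For every level $\alpha$ test of $H_0$ there is a law $P$ with $D(P)\ge c_{\alpha,\beta}^{1/d}\,r_{n,d}$ against which the power is less than $1-\beta$. If $n\ge d$, then $P$ can be taken to be a finite mixture of non-degenerate normal laws.
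\end{thm}

\begin{pf}
Put $\zeta=1-\alpha-\beta$ and $K=\lceil n^2/\zeta\rceil$. For $x=(x_1,\ldots,x_K)\in(\RR^d)^K$ and $\vartheta\ge0$, let
\[
P_{x,\vartheta}=\frac1K\sum_{i=1}^K\Nor_d(x_i,\vartheta^2\Id_d).
\]
Draw the $x_i$ independently from $\Nor_d(0,\Id_d)$, and then draw $n$ observations from $P_{x,\vartheta}$. With probability at least $1-n^2/(2K)\ge1-\zeta/2$, no mixture component is used twice. Given this event, the observations are i.i.d.\ with law $\Nor_d(0,(1+\vartheta^2)\Id_d)$. The power against $P_{x,\vartheta}$, averaged over $x$, is therefore at most $\alpha+\zeta/2<1-\beta$. By Proposition \ref{propquant}, every $x$ satisfies $D(P_{x,0})\ge q$, where $q=c_{\alpha,\beta}^{1/d}\,r\le1$. This proves the first assertion.

Now let $n\ge d$, so that $K\ge2d$. Almost surely, no hyperplane contains more than $d$ of the $x_i$. We claim that $\liminf_{\vartheta\to0}D(P_{x,\vartheta})\ge q$ for such $x$. Take $\vartheta_l\to0$ and arbitrary $(\Gamma_l,b_l)$, and pass to subsequences as needed.

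If $\Gamma_l$ stays bounded, the normal noise changes the expectation in (\ref{defD}) by $o(1)$, so its lower limit is at least $q$. Otherwise, $\|\Gamma_l\|\to\infty$ and $\Gamma_l/\|\Gamma_l\|\to\Gamma\ne0$, while $b_l/\|\Gamma_l\|$ either tends to some $b$ or has norm tending to infinity. At most $d$ of the $x_i$ solve $\Gamma x_i+b=0$. In both cases, the images of all but at most $d$ components escape to infinity. The lower limit of the expectation is then at least $2(1-d/K)\ge1$, and the claim follows.

For small $\vartheta>0$ we thus have $D(P_{x,\vartheta})\ge2^{-1/d}q$ on a set of $x$ whose probability exceeds $1-\zeta/2$. If the power were at least $1-\beta$ throughout this set, its average would exceed $\alpha+\zeta/2$, which is impossible.
\end{pf}

\begin{cor}\label{cormain}
The bounds {\rm(\ref{main1})} and {\rm(\ref{main2})} hold for all $d\ge6$, with constants depending only on $\alpha$ and $\beta$. The test based on $T_n$ attains the upper bounds.
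\end{cor}

\begin{pf}
Corollary \ref{corupper} and Theorem \ref{thmlower} give (\ref{main1}). For $x\ge3$, put $L(x)=\min(d,\log x)$ and $F(x)=xL(x)^{-1/4}$, so that $r_{n,d}^{-d/2}=F(n)$. Let $z=\varepsilon^{-d/2}\ge d$. Separation at distance $\varepsilon$ is possible if $n\ge4d$ and $F(n)\ge C_{\alpha,\beta}z$. It is impossible if $n\ge3$ and $F(n)\le c_{\alpha,\beta}z$.

The point $x_0=zL(z)^{1/4}$ lies in $[z,z^2]$, so $2^{-1/4}z\le F(x_0)\le z$. Since $F(x)/\sqrt x$ is increasing, and since a test may ignore observations, $n^*(d,\varepsilon)$ lies between two constant multiples of $x_0$. Finally, $L(z)=d\min(1,\frac12\log(1/\varepsilon))$ lies between two constant multiples of $d(1-\varepsilon)$.
\end{pf}

\begin{rem}\rm
If $d\to\infty$ and $d^{-1}\log n\to a\in[0,\infty]$, with $n\ge4d$, then (\ref{main1}) gives $\varepsilon^*(n,d)\to\e^{-2a}$. Thus all fixed distances from normality can be detected uniformly if and only if $d=o(\log n)$. If $\log n=o(d)$, every test misses laws whose distance from normality is almost as large as possible.
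\end{rem}

\section{The infinite-dimensional case}\label{sechilbert}

Let $X$ now take values in an infinite-dimensional separable real Hilbert space. Tests for Gaussianity in this setting are given in \cite{KC,HJ}. We use the quadratic Wasserstein distance
\[
D_2(P)=\inf\big(\BE\|X-G\|^2\big)^{1/2},
\]
where the infimum extends over all couplings of $X\sim P$ with all Gaussian elements $G$, degenerate or not.

Fix a nonincreasing sequence $\lambda_i\sim c_0i^{-a}$, where $c_0>0$ and $a>1$, and fix $K_4>3(\sum_i\lambda_i)^2$. Let ${\cal P}$ be the class of laws with $\BE\|X-\BE X\|^4\le K_4$ whose $i$-th covariance eigenvalue is at most $\lambda_i$ for each $i$. Let $\varepsilon_n^*$ be the infimum of all $\varepsilon$ for which some, possibly randomized, test has level $\alpha$ under all Gaussian laws and power at least $1-\beta$ against each $P\in{\cal P}$ with $D_2(P)\ge\varepsilon$.

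\begin{thm}\label{thmhilbert}
As $n\to\infty$,
\[
(\varepsilon_n^*)^2\ \sim\ \frac{c_0\,a}{a-1}\Big(\frac{4\log n}a\Big)^{1-a}.
\]
For the eigenvalues of Brownian motion on $[0,1]$, this gives $\varepsilon_n^*\sim1/(\pi\sqrt{\log n})$.
\end{thm}

\begin{pf}
As $k\to\infty$, we have
\[
{\cal R}_k:=\frac12\sum_{i\le k}\log\frac{\lambda_i}{\lambda_k}\sim\frac{ak}2,\qquad
{\cal D}_k:=k\lambda_k+\sum_{i>k}\lambda_i\sim\frac{c_0\,a}{a-1}\,k^{1-a}.
\]
Fix $\eta\in(0,1/2)$, which will tend to $0$ at the end. In this proof, constants may depend on $\eta$, $(\lambda_i)$ and $K_4$.

{\em The test.} Put $k=\lfloor4(1-\eta)a^{-1}\log n\rfloor$, $M=n^{2-\eta}$ and $\gamma=\Nor_k(0,\Id_k)$. Split the sample into three blocks of size $\lfloor n/3\rfloor$. Let $\Pi$ be the projection onto $k$ leading eigenvectors of the sample covariance operator of the first block, and identify its range with $\RR^k$. Replace each remaining observation $X$ with $X'=\Pi X+n^{-1/2}\xi$, using independent auxiliary vectors $\xi\sim\gamma$. Let $\overline X'$ and $O\,\mathrm{diag}(\ell_i)\,O^\top$ be the mean and the covariance matrix of the second block, where $O$ is orthogonal and $\ell_1\ge\cdots\ge\ell_k>0$. For the third block, put
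\[
Y=\mathrm{diag}(\ell_i^{-1/2})\,O^\top(X'-\overline X').
\]
Let $Q$ be the law of $Y$ given the first two blocks. For the rest of the proof, subscripts of $Y$, $V$ and $Z$ denote coordinates.

Put $\rho_i=(1-\lambda_k/\lambda_i)^{1/2}$ and $V_i=\rho_iY_i+(1-\rho_i^2)^{1/2}Z_i$, where $Z\sim\gamma$ is independent of $Y$. Let $p_y$ be the $\gamma$-density of $V$ given $Y=y$. We truncate it to $\overline p_y=\min(p_y,M)$, a device used in channel resolvability \cite{HaV}. With the inner product of $\mathrm L^2(\gamma)$, define
\[
f_Q=\int\overline p_y\,Q(\mathrm dy),\qquad \Theta=\|f_Q-1\|^2,\qquad H(y,y')=\langle\overline p_y-1,\overline p_{y'}-1\rangle .
\]
Let $\widehat\Theta$ be the U-statistic of the third block with kernel $H$. We reject if $\widehat\Theta>t_n:=(\log n)^{-8a}$.

The kernel $g(y,y')=\langle\overline p_y,\overline p_{y'}\rangle$ takes values in $[0,M]$, and $|H-g|\le1$. Hence $\iint H^2\dd Q\dd Q\le CM(1+\Theta)$, and Proposition \ref{propU}\,a) gives
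\begin{equation}\label{varH}
\BE\big[(\widehat\Theta-\Theta)^2\ \big|\ Q\big]\le Cn^{-\eta/2}(1+\Theta)^2 .
\end{equation}

{\em The level.} Let $X$ be Gaussian. By invariance and the computation in (\ref{chi}), the $\chi^2$-divergence of $Q$ from $\gamma$ is $O_\PP(k^2/n)$, uniformly over all Gaussian laws. The kernel $\overline p\le p$ defines a contraction of $\mathrm L^2(\gamma)$, so $\|f_Q-f_\gamma\|^2=O_\PP(k^2/n)$. Since $0\le f_\gamma\le1$, we also have, with $Y\sim\gamma$,
\[
\|1-f_\gamma\|^2\le\PP\big(p_Y(V)>M\big)=\PP\Big({\cal R}_k+\frac{\|V\|^2-\|Z\|^2}2>\log M\Big).
\]
Here $\|V\|^2$ and $\|Z\|^2$ are both $\chi^2_k$-distributed, and $\log M-{\cal R}_k\sim\eta\log n$. By Chernoff's bound, the last probability is $O(n^{-c})$. Thus $\Theta=O_\PP(n^{-c})$, and (\ref{varH}) shows that the size of the test tends to $0$.

{\em The power.} Let $P\in{\cal P}$. Consider the event that the sample covariances of the first two blocks (in Hilbert--Schmidt norm) and $\overline X'$ are within $n^{-1/3}$ of their population values. By Chebyshev's inequality, its probability tends to $1$ uniformly on ${\cal P}$. We condition on the first two blocks and assume that this event occurs. The variational characterization of eigenvalues gives
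\[
\BE\|(\Id-\Pi)(X-\BE X)\|^2\le\sum_{i>k}\lambda_i+2kn^{-1/3},
\]
and it shows that both $\ell_i$ and $\ell_i\BE Y_i^2$ are at most $\lambda_i+Cn^{-1/3}$. Put $\Psi(v)=\overline X'+O\,\mathrm{diag}(\ell_i^{1/2}\rho_i)\,v$. Then
\begin{align*}
\BE\|X'-\Psi(V)\|^2&=\sum_{i\le k}\ell_i(1-\rho_i^2)\big((1-\rho_i^2)\BE Y_i^2+\rho_i^2\big)\\
&\le k\lambda_k+Ckn^{-1/3}.
\end{align*}
The $\gamma$-density of $V$ is at least $f_Q$, so there is some $V'\sim\gamma$ with $\PP(V\ne V')\le\sqrt\Theta$. The element $G=(\Id-\Pi)\BE X+\Psi(V')$ is Gaussian, and $\BE\|X-G\|^4\le C$. We use the last two displays on $\{V=V'\}$ and the Cauchy--Schwarz inequality on the complement. This gives
\[
D_2(P)^2\le\BE\|X-G\|^2\le(1+o(1))\,{\cal D}_k+C\,\Theta^{1/4}.
\]
Since $t_n^{1/4}=o({\cal D}_k)$, the inequality $D_2(P)^2\ge(1+\eta){\cal D}_k$ forces $\Theta>2t_n$ for large $n$. By (\ref{varH}), the power against such $P$ tends to $1$ uniformly. Hence $(\varepsilon_n^*)^2\le(1+\eta){\cal D}_k$ for large $n$.

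{\em The lower bound.} Put $k_1=\lfloor\log^2n\rfloor$ and $K=\lceil n^2\log n\rceil$. Let $G_0$ be a centred Gaussian law of rank $k_1$ with eigenvalues $(1-\eta)\lambda_i$, $i\le k_1$, and let $P$ be the empirical law of $K$ independent draws from $G_0$. As in the proof of Theorem \ref{thmlower}, every level $\alpha$ test has average power at most $\alpha+o(1)$ against $P$. By Chebyshev's inequality, with probability tending to $1$ we have $P\in{\cal P}$, and the $i$-th covariance eigenvalue of $P$ is at least $(1-2\eta)\lambda_i$ for each $i\le k_1$.

Fix such a $P$, and couple $X\sim P$ with a Gaussian element $G$. By projecting, we may assume that $G$ lies in the support of $G_0$. The mutual information satisfies $I(X;G)\le\log K$. Let $(X^\circ,G)$ be jointly Gaussian with the same first and second moments as $(X,G)$. The conditional entropy of $G$ given $X$, computed on the affine support of $G$, is at most the entropy of the residual of its linear regression on $X$. This in turn is at most the entropy of a normal vector with the same covariance. Therefore $I(X^\circ;G)\le I(X;G)\le\log K$.

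We now use reverse water-filling \cite[Section 10.3.3]{CT}. It states that if $X^\circ$ is normal with covariance eigenvalues $\mu_i$, and if $I(X^\circ;G)\le\frac12\sum_i\log^+(\mu_i/t)$ for some $t>0$, then $\BE\|X^\circ-G\|^2\ge\sum_i\min(\mu_i,t)$. For a given value of the information, this bound is nondecreasing in each $\mu_i$. With $k'=\lceil4(1+\eta)a^{-1}\log n\rceil$, we have ${\cal R}_{k'}\ge\log K$ for large $n$. Consequently,
\[
\BE\|X-G\|^2=\BE\|X^\circ-G\|^2\ge(1-2\eta)\Big({\cal D}_{k'}-\sum_{i>k_1}\lambda_i\Big).
\]
Thus $(\varepsilon_n^*)^2\ge(1-2\eta-o(1)){\cal D}_{k'}$. Letting $\eta\to0$ in both bounds completes the proof.
\end{pf}

\begin{rem}\rm
By a theorem of Luschgy and Pag\`es \cite{LP}, the right-hand side in Theorem \ref{thmhilbert} is asymptotically the squared error of the best $n^2$-point quantizer of a Gaussian law with eigenvalues $\lambda_i$. So $n$ observations suffice to test for Gaussianity at exactly the accuracy with which $n^2$ points can represent that law.
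\end{rem}

\section{Conclusion}\label{secconcl}

For $d\ge6$, we determined the sample size needed to test for normality against all alternatives at a given distance, up to factors that depend on neither the dimension nor the distance. The lower bound is attained by an affine invariant test as soon as $n\ge4d$, although the mean and the covariance matrix are estimated. In Hilbert spaces, we obtained the asymptotic separation radius with its exact constant.

The results have some limitations. The dimensions $d\le5$ are not covered, since Proposition \ref{propenergy} needs a sphere of dimension greater than $4$. The constants $c$ and $C$ have not been evaluated, and we make no claim about the power of $T_n$ against particular alternatives in small samples. The test of Section \ref{sechilbert} uses the bounds $\lambda_i$.

\section{Appendix: Technical proofs}\label{secapp}

Let $v_1$ be the first coordinate of a vector with law $\sigma$. Its density is $a_d(1-x^2)^{(d-3)/2}$, where $c\sqrt d\le a_d\le C\sqrt d$. Hence
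\begin{equation}\label{capid}
\BE\big[v_1\one\{v_1\ge x\}\big]=\frac{a_d}m\,(1-x^2)^{m/2},\qquad 0\le x\le1 .
\end{equation}

\begin{prop}\label{propcap}
The number $\rho=\BE[v_1\mid v_1\ge s]$ satisfies
\[
\sqrt{1-\rho^2}\le r\,(1+C/d),\qquad \rho\sqrt\tau\le C\delta/d .
\]
\end{prop}

\begin{pf}
A comparison of moments shows that $\BE\e^{tv_1}\le\e^{t^2/(2d)}$. By Jensen's inequality, $\e^{t\rho}\le M\e^{t^2/(2d)}$. Taking $t=\rho d$ gives $\rho^2d\le2\log M\le4\log n$, and thus $\rho^2d\le4L$. From $\rho\ge s$, (\ref{capid}) and (\ref{basic}) we get
\[
(1-\rho^2)^{m/2}\le(1-s^2)^{m/2}=\frac{m\rho}{a_dM}\le C\sqrt L\,\delta^m .
\]
Since $1\le L\le d$, we have $(C\sqrt L)^{1/m}\le L^{1/(2d)}(1+C/d)$, which proves the first bound. The second follows from
\[
\delta^2(M^{2/m}-1)\ge1-\delta^2=1-\e^{-4(\log n)/d}\ge cL/d\ge c\rho^2 .
\]
\end{pf}

\begin{prop}\label{propshell}
We have
\[
\max_jp_j\le\frac CJ,\qquad \BE\,\omega\big(\|Z\|-c(\|Z\|)\big)\le C,\qquad \sum_{j=1}^J(c_j-\sqrt d)^2\le CJ .
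\]
\end{prop}

\begin{pf}
The log-density of $\|Z\|$ has second derivative at most $-1$. The mode is $\sqrt{d-1}$, and by Stirling's formula the density is at most $C$ there. Hence the density is bounded by $C\exp(-(x-\sqrt d)^2/4)$.

The probability density $\Lambda'(x)$ decreases in $|x-\sqrt d|$, is at least $\frac14\e^{-|x-\sqrt d|}$, and has integral $1/J$ over each $I_j$. This proves the first bound. It also shows that $J|x-c(x)|\le1/\Lambda'(x)\le4\e^{|x-\sqrt d|}$, which gives the second. Finally, $J^{-1}\sum_j(c_j-\sqrt d)^2\le\int(x-\sqrt d)^2\Lambda'(x)\dd x=\pi^2/3$.
\end{pf}

The next inequality bounds the noise of the statistic in terms of its signal, for an arbitrary law. Its proof uses Nash's method \cite{Nas} with the sharp Sobolev constant.

\begin{prop}\label{propenergy}
Every law $\nu$ on $\mathbb S^m$ satisfies
\[
\iint h^2\dd\nu\dd\nu\le CM\tau\,\big(\tau+\theta(\nu)\big).
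\]
\end{prop}

\begin{pf}
Norms refer to $\sigma$. Put $g_t(u,u')=\int k_u\,\e^{t\Delta}k_{u'}\dd\sigma$, so that $h=\int_0^\infty(g_t-1)\dd t$. The function $y(t)=g_t(u,u)=\|\e^{t\Delta/2}k_u\|_2^2$ does not depend on $u$ and decreases from $M$ to $1$. Moreover, $0\le g_t\le y(t)$.

The sharp Sobolev inequality on the sphere \cite{Aub,Bec} reads
\[
\|f\|_{2m/(m-2)}^2\le\|f\|_2^2+\frac4{m(m-2)}\,\|\nabla f\|_2^2 .
\]
Apply it to $f=\e^{t\Delta/2}k_u$. We have $\|f\|_1=1$ and $\|\nabla f\|_2^2=-y'(t)$. By H\"older's inequality, the left-hand side is at least $y^{1+2/m}$. Therefore
\[
-y'\ge\frac{m(m-2)}4\,y\,(y^{2/m}-1).
\]
With $\ell=\log M\ge1$, the substitution $y(t)=\e^x$ gives
\[
{\cal I}:=\int_0^\infty\sqrt{y(t)-1}\dd t\le\frac C{d^2}\int_0^\ell\frac{\sqrt{\e^x-1}}{\e^{2x/m}-1}\dd x .
\]
For $0<x\le\ell$, the concavity of $x\mapsto1-\e^{-2x/m}$ yields
\[
\e^{2x/m}-1\ge\frac x\ell\,\e^{-2(\ell-x)/m}\,(M^{2/m}-1).
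\]
Also, $\sqrt{\e^x-1}\le\e^{x/2}\min(1,\sqrt x)$, and $\frac12-\frac2m\ge\frac1{10}$ because $m\ge5$. Hence
\begin{equation}\label{nash}
{\cal I}\le C\sqrt M\,\tau\int_0^\ell\frac\ell x\,\min(1,\sqrt x)\,\e^{-(\ell-x)/10}\dd x\le C\sqrt M\,\tau ,
\end{equation}
as is seen by splitting the last integral at $\ell/2$.

Put $\chi_t=\iint(g_t-1)\dd\nu\dd\nu=\|\e^{t\Delta/2}f_\nu-1\|_2^2$. Then $\chi_t\ge0$ and $\int_0^\infty\chi_t\dd t=\theta(\nu)$. From $g_t^2\le yg_t$ we get
\[
\iint(g_t-1)^2\dd\nu\dd\nu\le(y-2)(1+\chi_t)+1\le(y-1)(1+\chi_t).
\]
The inequalities of Minkowski and Cauchy--Schwarz now give
\begin{align*}
\iint h^2\dd\nu\dd\nu&\le\Big(\int_0^\infty\sqrt{(y-1)(1+\chi_t)}\dd t\Big)^2\\
&\le{\cal I}\int_0^\infty\sqrt{y-1}\,(1+\chi_t)\dd t\ \le\ {\cal I}\big({\cal I}+\sqrt M\,\theta(\nu)\big).
\end{align*}
The assertion follows from (\ref{nash}).
\end{pf}

\begin{prop}\label{propU}
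Let $Y_1,\ldots,Y_N$ be i.i.d.\ with an arbitrary law $Q$.

{\rm a)} Let $H$ be a bounded symmetric positive semidefinite kernel, and put $\mu=\iint H\dd Q\dd Q$ and $\|H\|^2=\iint H^2\dd Q\dd Q$. Then the U-statistic with kernel $H$ has variance at most $4\mu\|H\|/N+4\|H\|^2/N^2$.

{\rm b)} We have $\BE A_n=A(Q)$ and
\[
\mathrm{Var}(A_n)\le CA(Q)^{3/2},\qquad \BE|B_n-B(Q)|\le C\big(1+\sqrt{B(Q)}\big).
\]
\end{prop}

\begin{pf}
a) The integral operator $\mathbf H$ with kernel $H$ on $\mathrm L^2(Q)$ is positive semidefinite and has norm at most $\|H\|$. Hence $\|\mathbf H1\|^2\le\|H\|\langle1,\mathbf H1\rangle=\mu\|H\|$. By Hoeffding's formula, the variance is at most $4\|\mathbf H1\|^2/N+2\|H\|^2/(N(N-1))$.

b) The kernel $H$ of $A_n$ is a product of positive semidefinite kernels, and its mean is $A(Q)$. By Proposition \ref{propenergy},
\[
\|H\|^2=J^2\sum_{j=1}^Jq_j^2\iint\Big(1+\frac h\tau\Big)^2\dd\nu_j\dd\nu_j\le CJM\,A(Q)=Cn^2A(Q).
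\]
The variance bound follows from a) and $A(Q)\ge1$.

We have $Jd\le CN$, by $n\ge4d$ if $J=1$ and by (\ref{large}) otherwise. Since $0\le\omega\le Jd$, the first summand of $B_n$ has variance at most $JdB(Q)/N\le CB(Q)$. The second summands of $B_n$ and $B(Q)$ differ by at most $Jd\sum_j|\widehat q_j-q_j|$. This quantity vanishes if $J=1$. If $J\ge2$, its mean is at most $Jd\sqrt{J/N}\le C$, again by (\ref{large}).
\end{pf}

\begin{prop}\label{propwishart}
Under $H_0$, the product $U_1^\top U_2$ has the law of $Z_1^\top Z_2/(\|Z_1\|\|Z_2\|)$, where, given a random number $\kappa\in(-1,1)$, the vectors $Z_1,Z_2$ are jointly normal, each standard, with cross-covariance $\kappa\Id_d$. Moreover, $\PP(|\kappa|>x)\le C\e^{-cNx^2}$ for all $x>0$.
\end{prop}

\begin{pf}
Let $P=\Nor_d(0,\Id_d)$. The matrix $W=NS$ is standard Wishart with $N-1$ degrees of freedom. The $(d\times2)$-matrix with columns $X_{N+1}-\overline X$ and $X_{N+2}-\overline X$ equals $GE$, where $G$ has i.i.d.\ standard normal entries and is independent of $W$, and where $E=(\Id_2+N^{-1}(1,1)^\top(1,1))^{1/2}$. The Gram matrix of $Y_1,Y_2$ is thus a constant multiple of $EG^\top W^{-1}GE$.

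Put $F=G^\top G$. By Theorem 3.2.11 of \cite{Mui}, given $G$, the matrix $(G^\top W^{-1}G)^{-1}$ is Wishart with $N-d+1$ degrees of freedom and scale matrix $F^{-1}$. Hence $G^\top W^{-1}G$ has the law of $F^{1/2}V^{-1}F^{1/2}$, where $V$ is a standard $(2\times2)$ Wishart matrix with $N-d+1\ge N/2$ degrees of freedom, independent of $G$. The matrices $F^{1/2}V^{-1}F^{1/2}$ and $V^{-1/2}FV^{-1/2}$ have the same eigenvalues, and both laws are invariant under orthogonal conjugation. The two laws are therefore equal.

It follows that we may replace $Y_1,Y_2$ with the columns of $GV^{-1/2}E$. Given $V$, the rows of this matrix are i.i.d.\ with law $\Nor_2(0,EV^{-1}E)$. Let $\kappa$ be the correlation coefficient of this law, and rescale the columns to obtain $Z_1,Z_2$. For $0<x\le1/2$, Bernstein's inequality shows that $\|V/(N-d+1)-\Id_2\|\le x$ with probability at least $1-C\e^{-cNx^2}$. On this event, $|\kappa|\le C(x+1/N)$. Since $|\kappa|\le1$, the tail bound follows for all $x$ after adjusting the constants.
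\end{pf}

The last proposition is a sphere covering bound of the kind used in lossy source coding, see \cite{KV}. We need it to be sharp up to a constant factor in $K$, for all $K$ and $d$ at once.

\begin{prop}\label{propquant}
Let $d\ge6$ and $K\ge3$. If $P$ is concentrated on at most $K$ points, then
\[
D(P)\ge\Big(\frac{c\sqrt{L_K}}K\Big)^{1/d},\qquad\text{where } L_K=\min(d,\log K).
\]
\end{prop}

\begin{pf}
We first show that, for $z\in\RR^d$ and $0<t<1$,
\begin{equation}\label{apoll}
\PP\big(\|Z-z\|\le t\|Z\|\big)\le\frac{C\,t^d}{\sqrt{d(1-t^2)}} .
\end{equation}
The event is null if $z=0$, so let $z$ be a positive multiple of the first unit vector. Write $Z=Rv$ with $R=\|Z\|$. The event then reads
\[
\big(\|z\|/R-v_1\big)^2\le t^2-(1-v_1^2),
\]
and it forces $v_1\ge\sqrt{1-t^2}$. By (\ref{capid}), this cap has probability at most $Ct^{d-1}/\sqrt{d(1-t^2)}$, which proves (\ref{apoll}) for $t\ge1/2$.

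Let $t<1/2$, condition on the cap, and put $\xi=(t^2-1+v_1^2)^{1/2}$. Then $\xi\le1/2$ and $v_1\ge\sqrt3/2$. Given $v$, the event confines $\log R$ to an interval of length $\log((v_1+\xi)/(v_1-\xi))\le C\xi$, and the density of $\log R$ is at most $C\sqrt d$. On the cap, $\sqrt{1-v_1^2}$ has a density proportional to $x^{d-2}(1-x^2)^{-1/2}$ on $[0,t]$. This law is stochastically larger than the one with density proportional to $x^{d-2}$, so the conditional mean of $\xi^2$ is at most $2t^2/(d+1)$. The conditional probability of the event is therefore at most $Ct$, and (\ref{apoll}) follows.

Every affine image of $P$ is concentrated on a set ${\cal C}$ of at most $K$ points. Put
\[
T=\frac{\mathrm{dist}(Z,{\cal C})}{\|Z\|},\qquad t_0=\Big(\frac{\eta\sqrt{L_K}}K\Big)^{1/d},
\]
where $\eta\in(0,1]$. Since $t_0^2\le K^{-1/d}$, we have $d(1-t_0^2)\ge cL_K$. By (\ref{apoll}) and a union bound, we can choose the absolute constant $\eta$ so that $\PP(T\le t)\le(t/t_0)^d$ for $0<t\le t_0$. Then $\BE(1-T/t_0)_+^2\le2/d^2$.

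Let $W=\min(\|Z\|/\sqrt d,2)$. We have $\BE W^2\le1$. The inequality $\min(x,2)\ge(3x^2-x^4)/2$, valid for $x\ge0$, gives $\BE W\ge1-1/d$. For any coupling, the expectation in (\ref{defD}) is thus at least
\[
\BE\big[W\min(T,t_0)\big]=t_0\Big(\BE W-\BE\big[W(1-T/t_0)_+\big]\Big)\ge t_0\Big(1-\frac3d\Big)\ge t_0\,\e^{-6/d}.
\]
This proves the assertion.
\end{pf}

\end{document}
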